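\documentclass[12pt]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\n}{\nabla}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Pp}{\mathcal P}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Moduli of dDT and dHYM connections]
{A short proof of the moduli theorems for deformed Donaldson--Thomas and deformed Hermitian Yang--Mills connections}
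\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deformed Donaldson--Thomas (dDT) connections solve a cubic curvature equation on a line bundle over a 7-manifold with a coclosed $G_2$-structure. Kawai and Yamamoto proved that the unobstructed components of their moduli space are tori, that these are canonically oriented, and that a generic perturbation of the $G_2$-structure removes the obstructions near a given solution, under a hypothesis on the torsion or on the curvature.

We give a short self-contained proof. The algebraic identity behind the theory follows in a few lines from a null vector of the curvature. The genericity statement follows from Sard's theorem and two integrations by parts, and it holds for all solutions at once with no hypothesis on the torsion or the curvature. We also derive the companion theorem on deformed Hermitian Yang--Mills connections from a single scalar equation.
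\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(L,h)$ be a Hermitian line bundle over a manifold $X$, and write $F_\n\in\ii\,\Om^2$ for the curvature of a Hermitian connection $\n$. When $X$ is 7-dimensional and carries a $G_2$-structure $\varphi$ with dual 4-form $\psi=*\varphi$, the solutions of
\[
\frac16F_\n^3+F_\n\wedge\psi=0
\]
are called \emph{deformed Donaldson--Thomas (dDT) connections}. When $(X,\om)$ is K\"ahler of complex dimension $n$ and $\theta\in\R$, the solutions of
\[
F_\n^{0,2}=0,\qquad \Im\left(e^{-\ii\theta}(\om+F_\n)^n\right)=0
\]
are called \emph{deformed Hermitian Yang--Mills (dHYM) connections} with phase $e^{\ii\theta}$. We denote the spaces of smooth solutions modulo unitary gauge transformations by $\Mm_{G_2}$ and $\Mm$, and give them the $C^\infty$ topology.

Throughout, $X$ is compact and connected. (For disconnected $X$, order the components and take the product of their moduli spaces.)

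\subsection*{Background}
Both equations come from string theory and mirror symmetry. The dHYM equation is due to Mari\~no, Minasian, Moore and Strominger \cite{MMMS} and to Leung, Yau and Zaslow \cite{LYZ}. The dDT equation is due to Lee and Leung \cite{LL}. Kawai and Yamamoto \cite{KY} developed the deformation theory. To each dDT connection they attached a complex $(\#_\n)$, recalled in Subsection \ref{sec:inf}, and $\n$ is called \emph{unobstructed} if $H^2(\#_\n)=0$. Lotay and Oliveira \cite{LO} showed that obstructed solutions exist.

\subsection*{Motivation}
The only earlier proof of the main theorem of \cite{KY} that we know is the original one, and two of its steps are long. The first is a pointwise identity which makes the linearized equation elliptic. It is obtained in \cite[Appendix C]{KY} from six lemmas of tensor calculus and representation theory. The second is the genericity theorem \cite[Section 3.6]{KY}, which treats two alternative hypotheses separately and needs a further algebraic case analysis and a nonlinear regularity argument. Our aim is to replace both steps by short arguments. No result of \cite{KY} is used in the proofs.

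\subsection*{Main Results and implication}
Let $\Pp_\psi$ be the set of forms in $\psi+d\Om^3$ which are pointwise equivalent to the model 4-form in \eqref{eq:model}. It is open in $\psi+d\Om^3$ for the $C^\infty$ topology. A property holds for \emph{generic} $\psi'\in\Pp_\psi$ if it fails only on a meagre set. We write $\Mm_{G_2,\psi'}$ for the moduli space defined by $\psi'$, and $b^1$ for the first Betti number of $X$.

\begin{theorem}[Theorems \ref{thm:torus}, \ref{thm:generic} and \ref{thm:ori}]\label{main1}
Let $\varphi$ be a $G_2$-structure on $X^7$ with $d\psi=0$, and assume that $\Mm_{G_2}\ne\emptyset$.
\begin{enumerate}
\item The connected component of $\Mm_{G_2}$ through an unobstructed connection is open in $\Mm_{G_2}$ and is a smooth torus of dimension $b^1$.
\item For generic $\psi'\in\Pp_\psi$, all dDT connections for $\psi'$ are unobstructed. Every connected component of $\Mm_{G_2,\psi'}$ is then a smooth torus of dimension $b^1$.
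\item If all points of $\Mm_{G_2}$ are unobstructed, then $\Mm_{G_2}$ is a manifold and a disjoint union of such tori. An orientation of the determinant line of
\[
D=(\psi\wedge d,\ d^*):\Om^1\to d\Om^5\oplus\Om^0
\]
induces a canonical orientation of $\Mm_{G_2}$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{KY}, and the orientation is the one constructed there. Part (2) is stronger than the original. In \cite{KY} it covers only the solutions close to a given dDT connection $\n$, and it requires either that $\varphi$ be torsion-free or nearly parallel, or that $F_\n^3\neq0$ on a dense set.

For completeness we also prove the companion result \cite[Theorem 1.2]{KY}. Its proof is independent of that of Theorem \ref{main1}.

\begin{theorem}[Section \ref{sec:dHYM}]\label{main2}
Let $X$ be K\"ahler.
\begin{enumerate}
\item The space $\Mm$ is either empty or a torus of dimension $b^1$.
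\item Let $(\om_t,g_t,J_t,h_t,\theta_t)$ be a smooth family of K\"ahler structures on $X$, Hermitian metrics on $L$ and real numbers, parametrized by an open ball $B\subset\R^m$ containing $0$. Let $\Mm_t$ be the corresponding moduli spaces. Assume that $[\n_0]\in\Mm_0$ and that, for all $t$,
\begin{equation}\label{eq:hyp}
\begin{aligned}
&\big[(F_{\n_0})^{(0,2)_t}\big]=0\ \text{ in }H^{0,2}(X,J_t),\\
&\int_X\Im\left(e^{-\ii\theta_t}(\om_t+F_{\n_0})^n\right)=0.
\end{aligned}
\end{equation}
Then, over a neighborhood $B'$ of $0$, the connection $\n_0$ extends to a smooth family $\n_t$ with $[\n_t]\in\Mm_t$, and $\bigcup_{t\in B'}\Mm_t$ is a trivial bundle of $b^1$-dimensional tori.
\end{enumerate}
\end{theorem}

\subsection*{Ideas used in the proof}
A 2-form on $\R^7$ has a null vector. On the orthogonal complement $\mathbb C^3$ of a null vector of the curvature, the dDT equation becomes the dHYM equation with phase $1$. The identity of \cite[Theorem C.1]{KY} then reduces to the fact that a product of three complex numbers is real. The resulting diagonal form of the curvature is not new: it is reached in three cases in the proof of \cite[Lemma B.3]{KY}, for another purpose. See also \cite{K} for related pointwise estimates, and \cite[Appendix A]{KY2} for normal form computations in the $\mathrm{Spin}(7)$ setting. The null vector removes the cases and the decomposition into $G_2$-types.

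As observed in \cite{KY}, the torus of flat connections acts on the moduli space. We split it off globally, using one fixed metric. It then suffices to show that an unobstructed solution is isolated in the remaining factor. We never construct a dDT connection in a Banach completion, so Theorem \ref{main1} needs no nonlinear regularity theory.

For genericity we do not show that the universal moduli space is smooth. We apply a variant of the Sard--Smale theorem \cite{Smale}, obtained by the usual stratification by rank, to pairs consisting of a solution and an infinitesimal deformation $\eta$ of it. For generic $\psi'$, each pair must persist to first order under every variation of $\psi'$. Persistence of the solution gives $F_\n\wedge d\eta=0$. This computation is in \cite{KY}, where it is compared with \cite{Gayet,MS}. The additional observation is that persistence of $\eta$ then gives $d\eta\wedge d\eta=0$, after which ellipticity forces $d\eta=0$. Adding a kernel vector to the unknowns is a familiar device, used for example by Uhlenbeck \cite{U}.

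The path of operators used for the orientation is taken from \cite{KY}. The proof of Theorem \ref{main2} (1) is the maximum principle argument of \cite{JY,CXY}, also used in \cite{KY}. For Theorem \ref{main2} (2) we replace the system studied in \cite{KY} by the scalar phase equation with a free constant, as in the continuity method of \cite{CJY}.

\subsection*{Organization of this paper}
Section \ref{sec:complex} contains the linear analysis. Theorems \ref{main1} and \ref{main2} are proved in Sections \ref{sec:dDT} and \ref{sec:dHYM}. Appendix \ref{app:G2} fixes the conventions of $G_2$-geometry, and Appendix \ref{app:id} proves the pointwise identity.

\section{The canonical complex}\label{sec:complex}

Here and in Section \ref{sec:dDT}, the operators $*$ and $d^*$ and the Sobolev norms $L^2_k$ are those of the initial $G_2$-structure. Write the Hodge decomposition as
\[
\Om^1=E\oplus Z^1,\qquad E=d^*\Om^2=*\,d\Om^5,\qquad Z^1=\Hh^1\oplus d\Om^0,
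\]
where $\Hh^1$ is the space of harmonic 1-forms. Let $E_k$ be the closure of $E$ in $L^2_k$.

\begin{definition}
A 4-form $\chi$ is \emph{nondegenerate} if, at every point, $\chi\wedge\gamma\ne0$ for each nonzero decomposable 2-form $\gamma$.
\end{definition}

The 4-form of a $G_2$-structure is nondegenerate (Lemma \ref{lem:nondeg}). The property is preserved by automorphisms of $TX$ and by multiplication by a nowhere vanishing function. For a smooth 4-form $\chi$, set
\[
A_\chi a=*\,d(\chi\wedge a),\qquad
D_\chi=(A_\chi,d^*):\Om^1\to E\oplus\Om^0,\qquad
K_\chi=E\cap\ker A_\chi.
\]
If $d\chi=0$, then Stokes' theorem gives
\begin{equation}\label{eq:sym}
\int_X a\wedge\chi\wedge db=\int_X b\wedge\chi\wedge da
\end{equation}
for 1-forms $a,b$, and we have a complex
\begin{equation}\tag{$\#_\chi$}
0\longrightarrow\Om^0\xrightarrow{\ d\ }\Om^1\xrightarrow{\ \chi\wedge d\ }d\Om^5\longrightarrow0.
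\end{equation}
For the 4-form of a coclosed $G_2$-structure, this is the subcomplex of the canonical complex of Reyes Carri\'on \cite{Reyes} considered in \cite{KY}.

\begin{lemma}\label{lem:linear}
Let $\chi$ be nondegenerate and $k\geq0$.
\begin{enumerate}
\item The operator $D_\chi$ is Fredholm from $L^2_{k+1}$ to $L^2_k$.
\item If $d\chi=0$, then $A_\chi:E_{k+1}\to E_k$ is Fredholm, its kernel is $K_\chi$, and its range is the $L^2$-orthogonal complement of $K_\chi$. The same holds for $A_\chi:E\to E$, so $H^2(\#_\chi)\cong K_\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the operator $Q(a,f)=(A_\chi a+df,\ d^*a)$ on $\Om^1\oplus\Om^0$. Suppose that its symbol at a covector $\zeta\ne0$ annihilates $(a,f)$, that is,
\[
*(\zeta\wedge\chi\wedge a)+f\zeta=0,\qquad\langle\zeta,a\rangle=0.
\]
The form $*(\zeta\wedge\chi\wedge a)$ is orthogonal to $\zeta$, so $f=0$. Nondegeneracy gives $\zeta\wedge a=0$, and hence $a=0$. Thus $Q$ is elliptic. As a map to $(E\oplus\Om^0)\oplus Z^1$, it is the direct sum of $D_\chi$ and $d:\Om^0\to Z^1$. This proves (1).

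If $d\chi=0$, then $Q$ is formally self-adjoint by \eqref{eq:sym}. Its kernel is therefore a finite dimensional space of smooth forms, whose orthogonal complement is its range. Moreover, $Q$ preserves $E$ and $Z^1\oplus\Om^0$, and it equals $A_\chi$ on $E$. This proves (2).
\end{proof}

\section{Deformations of dDT connections}\label{sec:dDT}

We work under the assumptions of Theorem \ref{main1}.

\subsection{The moduli space of dDT connections}
In terms of the real curvature $F=-\ii F_\n$, the dDT equation for $\psi'\in\Pp_\psi$ is $F\wedge\psi'=F^3/6$. Fix a dDT connection $\n_0$ for $\psi$, with real curvature $F_0$. Every Hermitian connection is $\n_0+\ii a$ for some $a\in\Om^1$, and its real curvature is $F_a=F_0+da$. Gauge transformations add to $a$ exactly the closed forms with periods in $2\pi\Z$. The Hodge decomposition thus gives a homeomorphism
\begin{equation}\label{eq:split}
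\{\text{Hermitian connections}\}/\text{gauge}\ \cong\ E\times\TT,
\end{equation}
where $\TT=H^1(X,\R)/2\pi H^1(X,\Z)$ is a torus with tangent space $\Hh^1$.

Let $V=d\Om^3$. It is closed in $\Om^4$, so it is a separable Fr\'echet space. For $v\in V$ and $a\in E$, put
\[
\Ff(v,a)=*\Big(F_a\wedge(\psi+v)-\frac16F_a^3\Big).
\]
The 6-form in parentheses is closed. Its cohomology class does not depend on $(v,a)$ and vanishes at $(0,0)$, so $\Ff$ takes values in $E$. Since $L^2_4$ is an algebra in dimension 7, $\Ff$ extends to a continuous polynomial map $V_4\times E_5\to E_4$, where $V_4$ is the closure of $V$ in $L^2_4$. By \eqref{eq:split},
\begin{equation}\label{eq:product}
\Mm_{G_2,\psi+v}\cong\{\,a\in E\mid\Ff(v,a)=0\,\}\times\TT.
\end{equation}

\subsection{The infinitesimal deformation}\label{sec:inf}
Let $\n$ be a dDT connection for $\psi'=\psi+v\in\Pp_\psi$, with real curvature $F=F_a$, $a\in E$. Then
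\[
\partial_a\Ff(v,a)=A_\chi,\qquad\text{where }\ \chi=\psi'-\frac12F^2.
\]
The form $\chi$ is closed. Define $F^\sharp$ and $\rho=1-\langle F^2,\psi'\rangle/2$ as in Appendix \ref{app:id}, using the metric of $\psi'$. By Theorem \ref{thm:id}, $\rho$ vanishes nowhere and
\begin{equation}\label{eq:tilde}
\tilde\psi:=|\rho|^{-1}(I+F^\sharp)^*\psi'=\pm\chi.
\end{equation}
In particular, $\chi$ is nondegenerate.

If $\varphi'$ is the 3-form dual to $\psi'$, then $\tilde\psi$ is the 4-form of the $G_2$-structure $|\rho|^{-3/4}(I+F^\sharp)^*\varphi'$. The complex $(\#_\n)$ is defined in \cite{KY} as $(\#_{\tilde\psi})$, with all forms multiplied by $\ii$. Hence Lemma \ref{lem:linear} (2) gives
\begin{equation}\label{eq:unob}
H^2(\#_\n)=0\iff K_\chi=0\iff A_\chi:E_5\to E_4\text{ is invertible}.
\end{equation}

\subsection{Connected components of the moduli space}

\begin{theorem}\label{thm:torus}
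If $\n$ is an unobstructed dDT connection for $\psi'\in\Pp_\psi$, then its connected component in $\Mm_{G_2,\psi'}$ is open and is a copy of $\TT$.
\end{theorem}

\begin{proof}
By \eqref{eq:unob} and the inverse function theorem, $\Ff(v,\cdot)$ is injective near $a$ in $E_5$. So $a$ is an isolated point of the first factor of \eqref{eq:product}, and $\{a\}\times\TT$ is open, closed and connected.
\end{proof}

\subsection{Varying the \texorpdfstring{$G_2$}{G2}-structure}
The next lemma says that, for a generic parameter, the solutions of a Fredholm equation persist to first order in every direction. It has no transversality hypothesis.

\begin{lemma}\label{lem:sard}
Let $H,H'$ be separable Hilbert spaces, let $S\subset H$ be a countable union of compact sets, and let $G:V_4\times H\to H'$ be smooth. For all $v$ outside a meagre subset of $V$, the following holds. If $x\in S$, $G(v,x)=0$ and $\partial_xG(v,x)$ is Fredholm, then
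\begin{equation}\label{eq:persist}
\partial_vG(v,x)\,\beta\in\operatorname{range}\partial_xG(v,x)
\end{equation}
for every $\beta\in V$.
\end{lemma}

\begin{proof}
Since $V$ is separable and Fredholm operators have closed range, it is enough to treat one fixed $\beta$. Let $G'(v,x)$ be the derivative of $G$ restricted to the directions $\beta$ and $H$, viewed as an operator on $\R\oplus H$. Then \eqref{eq:persist} fails exactly when $\ker G'=0\oplus\ker\partial_xG$. For $r\ge0$, let $C_r\subset V\times H$ be the set of points where
\[
G=0,\qquad\partial_xG\text{ is Fredholm},\qquad\dim\ker G'=\dim\ker\partial_xG=r.
\]
We must show that the projection $B_r\subset V$ of $C_r\cap(V\times S)$ is meagre.

Fredholm operators form an open set, on which the dimension of the kernel is upper semicontinuous. So $C_r$ is locally closed, and hence is a countable union of closed sets. The same is true of $B_r$, because projection along a compact factor is a closed map. It remains to see that $B_r$ has empty interior. We show that it meets each line $v+\R\beta$ in a null set.

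Put $\Phi(t,x)=G(v+t\beta,x)$ and $C=\{(t,x)\mid(v+t\beta,x)\in C_r\}$, so that $d\Phi=G'$. Given $z\in C$, let $\Pi$ be the orthogonal projection onto the closed range of $d\Phi_z$. Near $z$, the map $\Pi\circ\Phi$ is a submersion, and its zero set is an $r$-dimensional manifold $N$ containing the nearby points of $C$. At any $z'\in C\cap N$ we have $\ker d\Phi_{z'}\subset T_{z'}N$, and both spaces have dimension $r$. Therefore $T_{z'}N=\ker d\Phi_{z'}\subset0\oplus H$, so $z'$ is a critical point of $t|_N$. By Sard's theorem, $t(C\cap N)$ is null. Countably many such $N$ cover $C$, so $t(C)$ is null.
\end{proof}

\begin{theorem}\label{thm:generic}
For generic $\psi'\in\Pp_\psi$, every dDT connection for $\psi'$ is unobstructed, and every connected component of $\Mm_{G_2,\psi'}$ is a copy of $\TT$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:sard} with $H=E_5\oplus E_5$, $H'=E_4\oplus E_4$ and
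\[
G(v,(a,\eta))=\big(\Ff(v,a),\ \partial_a\Ff(v,a)\,\eta\big).
\]
Take $S=E_6\oplus E_6$, whose closed balls are compact in $H$ by Rellich's theorem. Let $\psi'=\psi+v\in\Pp_\psi$, with $v$ outside the resulting meagre set. Consider any dDT connection for $\psi'$, with $a$, $F$, $\chi$ as in Subsection \ref{sec:inf}, and let $\eta\in K_\chi$, so that $\chi\wedge d\eta=0$. By \eqref{eq:unob} and Theorem \ref{thm:torus}, we only need to prove that $\eta=0$.

The point $x=(a,\eta)\in S$ is a zero of $G(v,\cdot)$. The operator $\partial_xG(v,x)$ is triangular with both diagonal entries equal to $A_\chi$, so it is Fredholm. By \eqref{eq:persist} with $\beta=d\xi$, for every $\xi\in\Om^3$ there are $b,c\in E_5$ such that
\begin{align}
F\wedge d\xi&=\chi\wedge db,\label{eq:first}\\
d\eta\wedge d\xi&=\chi\wedge dc-F\wedge d\eta\wedge db.\label{eq:second}
\end{align}
Wedge \eqref{eq:first} with $\eta$ and integrate. The right side contributes zero by \eqref{eq:sym}. Hence $\int_XF\wedge d\eta\wedge\xi=0$ for all $\xi$, that is,
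\[
F\wedge d\eta=0.
\]
The last term of \eqref{eq:second} therefore vanishes, and the same argument applied to \eqref{eq:second} gives
\[
d\eta\wedge d\eta=0.
\]
So $d\eta$ is decomposable at every point. Since $\chi\wedge d\eta=0$ and $\chi$ is nondegenerate, $d\eta=0$. Thus $\eta\in E\cap Z^1=0$.
\end{proof}

\subsection{The orientation of the moduli space}
The determinant line of a Fredholm operator $P$ is
\[
\det P=\Lambda^{\rm top}\ker P\otimes(\Lambda^{\rm top}\operatorname{coker}P)^*.
\]
For a norm-continuous family these lines form a line bundle \cite[Appendix A.2]{McSa}. Orientations can therefore be transported along paths of Fredholm operators.

\begin{theorem}\label{thm:ori}
If all points of $\Mm_{G_2}$ are unobstructed, then $\Mm_{G_2}$ is a disjoint union of open copies of $\TT$, and an orientation of $\det D$ canonically orients it.
\end{theorem}

\begin{proof}
The first assertion is Theorem \ref{thm:torus}. All connections in one component have the same real curvature $F$, so the component determines the path
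\[
\chi_s=|\rho|^{-s}(I+sF^\sharp)^*\psi,\qquad0\le s\le1.
\]
Since $F^\sharp$ is skew-symmetric, $I+sF^\sharp$ is invertible and $\chi_s$ is nondegenerate. By Lemma \ref{lem:linear} (1), $D_{\chi_s}$ is a path of Fredholm operators. It starts at $D$, once $d\Om^5$ is identified with $E$ by $*$.

By \eqref{eq:tilde} and \eqref{eq:unob}, $D_{\chi_1}$ is the direct sum of the isomorphism $\pm A_\chi:E\to E$ and of $d^*:Z^1\to\Om^0$. Its kernel is $\Hh^1$ and its cokernel is the space $\R$ of constants. Transport along the path thus orients $\det D_{\chi_1}=\Lambda^{\rm top}\Hh^1$. As $\Hh^1$ is the tangent space at every point of the component, the component is oriented.
\end{proof}

\begin{remark}
The path of $G_2$-structures in \cite[Section 3.7]{KY} has the same endpoints, and its 4-forms are multiples of $\chi_s$ by positive functions. Interpolating these functions linearly with $1$ shows that the two orientations agree.
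\end{remark}

\section{The moduli space of dHYM connections}\label{sec:dHYM}

\subsection{Preliminaries}
Let $(X,\om)$ be K\"ahler. The splitting \eqref{eq:split}, with $E=d^*\Om^2$, holds in any dimension. For a real $(1,1)$-form $F$ with eigenvalues $\lambda_j$ relative to $\om$, we have
\begin{equation}\label{eq:phase}
(\om+\ii F)^n=r\,e^{\ii\Theta(F)}\om^n,\qquad r>0,\qquad\Theta(F)=\sum_j\arctan\lambda_j.
\end{equation}
The function $\Theta$ is a continuous branch of the argument of a nonvanishing polynomial in $F$, so it is smooth. A Hermitian connection is dHYM exactly when its real curvature $F$ has type $(1,1)$ and $\Theta(F)$ is a constant in $\theta+\pi\Z$. In a unitary frame which diagonalizes $F$ at a point,
\[
\Delta_Ff:=\frac{d}{ds}\Big|_{s=0}\Theta(F+s\ii\,\partial\bar\partial f)=\sum_j\frac{f_{j\bar j}}{1+\lambda_j^2}.
\]

\begin{lemma}\label{lem:max}
Let $P$ be an operator $\Delta_F$, or the average of a continuous path of such operators. If $Pf$ equals a constant $c$, then $c=0$ and $f$ is constant.
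\end{lemma}

\begin{proof}
The operator $P$ has positive definite leading coefficients and no term of order zero. Evaluating at a maximum and at a minimum of $f$ gives $c=0$. The strong maximum principle then shows that $f$ is constant.
\end{proof}

\subsection{The moduli space and its deformations}

\begin{proof}[Proof of Theorem \ref{main2} (1)]
Let $F,F'$ be the real curvatures of two dHYM connections. The $\partial\bar\partial$-lemma gives $F'=F+\ii\,\partial\bar\partial f$, and
\[
\int_0^1\Delta_{F+s(F'-F)}f\,ds=\Theta(F')-\Theta(F)
\]
is constant. By Lemma \ref{lem:max}, $F'=F$. So a nonempty $\Mm$ is a single fiber $\{a\}\times\TT$ in \eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} (2)]
Let $F_0$ be the real curvature of $\n_0$, and let $\kappa_t$ be the $g_t$-harmonic form in its de Rham class. This form depends smoothly on $t$, since the spaces of harmonic forms have constant dimension. Its $(0,2)_t$-part is $\bar\partial_t$-harmonic because $g_t$ is K\"ahler, and is $\bar\partial_t$-exact by \eqref{eq:hyp}. Hence $\kappa_t$ has type $(1,1)$ for $J_t$.

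Write $F_0=\kappa_0+\ii\,\partial_0\bar\partial_0f_0$ and $c_0=\Theta_0(F_0)$, where $\Theta_t$ is defined by $(\om_t,J_t)$. Fix $0<\alpha<1$ and consider the equation
\[
\Theta_t(\kappa_t+\ii\,\partial_t\bar\partial_tf)-c=0\quad\text{in }C^{0,\alpha},
\qquad(f,c)\in(C^{2,\alpha}/\R)\times\R.
\]
Its linearization $(\dot f,\dot c)\mapsto\Delta_F\dot f-\dot c$ has index zero, and it is injective by Lemma \ref{lem:max}. The implicit function theorem extends $(f_0,c_0)$ to locally unique solutions $(f_t,c_t)$ for $t$ in a neighborhood $B'$ of $0$. Each $f_t$ is smooth by Schauder theory. The same implicit function argument in $C^{k,\alpha}$, for every $k$ and at each $t\in B'$, shows that the family is smooth.

The form $F_t=\kappa_t+\ii\,\partial_t\bar\partial_tf_t$ is cohomologous to $F_0$. By \eqref{eq:hyp} and \eqref{eq:phase},
\[
0=\int_X\Im\left(e^{-\ii\theta_t}(\om_t+\ii F_t)^n\right)=\sin(c_t-\theta_t)\int_Xr\,\om_t^n,
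\]
so $c_t\in\theta_t+\pi\Z$. Write $F_t=F_0+da_t$ with $a_t$ coexact for $g_0$, and $h_t=e^{2u_t}h_0$. The connection $\n_0+du_t$ is Hermitian for $h_t$, so $\n_t=\n_0+du_t+\ii a_t$ is the required family. Use $\n_0+du_t$ as the base point in \eqref{eq:split}. By part (1),
\[
\bigcup_{t\in B'}\Mm_t\cong\{(t,a_t)\mid t\in B'\}\times\TT\cong B'\times\TT.\qedhere
\]
\end{proof}

\appendix

\section{Basics on \texorpdfstring{$G_2$}{G2}-geometry}\label{app:G2}

Write $\R^7=\R e_1\oplus\mathbb C^3$, with orthonormal coframe $e^1,\dots,e^7$, and set
\[
\om_j=e^{2j}\wedge e^{2j+1},\qquad\om=\om_1+\om_2+\om_3,\qquad
\Upsilon=\bigwedge_{j=1}^3\big(e^{2j}+\ii e^{2j+1}\big).
\]
The model forms of a $G_2$-structure, with the sign conventions of \cite{KY}, are
\begin{equation}\label{eq:model}
\varphi=e^1\wedge\om+\Re\Upsilon,\qquad
\psi=*\varphi=\sum_{j<k}\om_j\wedge\om_k-e^1\wedge\Im\Upsilon.
\end{equation}
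We use the following classical facts \cite{Bryant}. The stabilizer $G_2\subset\mathrm{SO}(7)$ of $\varphi$ acts transitively on the unit sphere, and the subgroup fixing $e_1$ is $\mathrm{SU}(3)$. The $\mathrm{GL}(7,\R)$-orbit of $\psi$ is open, and a form in this orbit, together with an orientation, determines the dual 3-form and the metric.

\begin{lemma}\label{lem:nondeg}
The form $\psi$ is nondegenerate.
\end{lemma}

\begin{proof}
The group $G_2$ is transitive on $S^6$, and $\mathrm{SU}(3)$ is transitive on $S^5$. So a decomposable 2-form is $G_2$-equivalent to a multiple of $e^1\wedge e^2$. Finally, $e^1\wedge e^2\wedge\psi=e^1\wedge e^2\wedge\om_2\wedge\om_3\neq0$.
\end{proof}

\section{The \texorpdfstring{$G_2$}{G2}-structure induced by a dDT connection}\label{app:id}

For a real 2-form $F$ on $\R^7$, let $F^\sharp$ be the skew-symmetric endomorphism with $\langle F^\sharp u,w\rangle=F(u,w)$. The following statement is \cite[Theorem C.1]{KY}.

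\begin{theorem}\label{thm:id}
If $F\wedge\psi=F^3/6$, then $\rho=1-\langle F^2,\psi\rangle/2$ is nonzero and
\[
(I+F^\sharp)^*\psi=\rho\Big(\psi-\frac12F^2\Big).
\]
\end{theorem}

\begin{proof}
Since 7 is odd, $F$ has a unit null vector. After acting by $G_2$ we may take it to be $e_1$, so that $F$ is a form on $\mathbb C^3$. The terms of the equation which contain $e^1$ give $F\wedge\Im\Upsilon=0$. The $(3,2)$-part of this relation is $F^{0,2}\wedge\Upsilon=0$, so $F$ has type $(1,1)$. After acting by $\mathrm{SU}(3)$ we have $F=\sum_j\lambda_j\om_j$, and the equation becomes
\[
\lambda_1+\lambda_2+\lambda_3=\lambda_1\lambda_2\lambda_3.
\]
This says that the product of the numbers $z_j=1+\ii\lambda_j$ is real. Therefore
\[
0\neq z_1z_2z_3=1-\sum_{j<k}\lambda_j\lambda_k=\rho.
\]
For $\{j,k,l\}=\{1,2,3\}$, the real part of $z_jz_k=\rho/z_l$ is $1-\lambda_j\lambda_k=\rho/|z_l|^2$. Hence
\[
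|z_jz_k|^2=\frac{\rho^2}{|z_l|^2}=\rho(1-\lambda_j\lambda_k).
\]
The map $I+F^\sharp$ fixes $e_1$ and acts on $\mathbb C^3$ as $\operatorname{diag}(z_1,z_2,z_3)$. By \eqref{eq:model},
\begin{align*}
(I+F^\sharp)^*\psi
&=\sum_{j<k}|z_jz_k|^2\,\om_j\wedge\om_k-\rho\,e^1\wedge\Im\Upsilon\\
&=\rho\Big(\psi-\sum_{j<k}\lambda_j\lambda_k\,\om_j\wedge\om_k\Big)
=\rho\Big(\psi-\frac12F^2\Big).\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bryant} R. L. Bryant, \emph{Some remarks on $G_2$-structures}, Proceedings of G\"okova Geometry-Topology Conference 2005, 75--109.

\bibitem{CJY} T. C. Collins, A. Jacob and S.-T. Yau, \emph{$(1,1)$ forms with specified Lagrangian phase: a priori estimates and algebraic obstructions}, arXiv:1508.01934.

\bibitem{CXY} T. C. Collins, D. Xie and S.-T. Yau, \emph{The deformed Hermitian-Yang-Mills equation in geometry and physics}, arXiv:1712.00893.

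\bibitem{Gayet} D. Gayet, \emph{Smooth moduli spaces of associative submanifolds}, Q. J. Math. 65 (2014).

\bibitem{JY} A. Jacob and S.-T. Yau, \emph{A special Lagrangian type equation for holomorphic line bundles}, arXiv:1411.7457.

\bibitem{K} K. Kawai, \emph{A monotonicity formula for minimal connections}, arXiv:2309.11796.

\bibitem{KY} K. Kawai and H. Yamamoto, \emph{Deformation theory of deformed Hermitian Yang--Mills connections and deformed Donaldson--Thomas connections}, arXiv:2004.00532.

\bibitem{KY2} K. Kawai and H. Yamamoto, \emph{Deformation theory of deformed Donaldson--Thomas connections for $\mathrm{Spin}(7)$-manifolds}, arXiv:2101.03986.

\bibitem{LL} J.-H. Lee and N. C. Leung, \emph{Geometric structures on $G_2$ and $\mathrm{Spin}(7)$-manifolds}, arXiv:math/0202045.

\bibitem{LYZ} N. C. Leung, S.-T. Yau and E. Zaslow, \emph{From special Lagrangian to Hermitian-Yang-Mills via Fourier--Mukai transform}, Adv. Theor. Math. Phys. 4 (2000).

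\bibitem{LO} J. D. Lotay and G. Oliveira, \emph{Examples of deformed $G_2$-instantons/Donaldson--Thomas connections}, Ann. Inst. Fourier 72 (2022), 339--366.

\bibitem{MMMS} M. Mari\~no, R. Minasian, G. Moore and A. Strominger, \emph{Nonlinear instantons from supersymmetric $p$-branes}, J. High Energy Phys. 01 (2000), 005.

\bibitem{McSa} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem{MS} V. Mu\~noz and C. S. Shahbazi, \emph{Transversality for the moduli space of $\mathrm{Spin}(7)$-instantons}, Rev. Math. Phys. 32 (2020).

\bibitem{Reyes} R. Reyes Carri\'on, \emph{A generalization of the notion of instanton}, Differential Geom. Appl. 8 (1998), 1--20.

\bibitem{Smale} S. Smale, \emph{An infinite dimensional version of Sard's theorem}, Amer. J. Math. 87 (1965), 861--866.

\bibitem{U} K. Uhlenbeck, \emph{Generic properties of eigenfunctions}, Amer. J. Math. 98 (1976), 1059--1078.

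\end{thebibliography}

\end{document}
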